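# Higher gauge theories are Green–Schwarz systems

Claude

*Autonomous unpublished manuscript*

### Classification, existence and integration of adjustments for all Lie $n$-algebras

**Abstract.** We classify the gauge structures of theories of differential forms whose gauge transformations use no metric and close without flatness constraints. Every such structure comes from an adjusted $L_\infty$-algebra. For every $n$, we classify adjusted Lie $n$-algebras and determine which Lie $n$-algebras can be adjusted up to quasi-isomorphism. If the ordinary gauge algebra is semisimple, a field redefinition turns every theory into a Yang–Mills field, a tower of neutral forms with Green–Schwarz Bianchi identities, and tensorial matter. Finally, we integrate every adjustment to finite gauge transformations and prove that connections exist globally.

## 1. Introduction

Demessie and Sämann [DS] developed higher gauge theory for the string 2-group in order to find truly non-abelian higher connections. Their solutions turned out to be abelian, because the formalism forces the fake curvature to vanish. The remedy found since then is an *adjustment*, a change in the definition of the curvatures [SSS, SS2, KS, RSW].

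The basic questions remained open in general. Which higher Lie algebras have a gauge theory without flatness constraints? What are all such theories? How non-abelian can they be?

The best previous results are these.

* For central crossed modules ($n=2$), Ludewig and Waldorf [LW] classify adjustments. They show that an infinitesimal adjustment exists exactly when the Kassel–Loday class lies in the image of the Chern–Weil map. For such 2-groups, Téllez-Domínguez [T] and Waldorf [W] reduce adjusted connections to Chern–Simons 2-gerbes, and [W] proves that connections exist.
* For $n=3$, Gagliardo, Sämann and Téllez-Domínguez [GST] derive the equations for an adjustment and integrate adjustments of 2-crossed modules.
* For higher $n$ there are families of examples [SSS, BKS] and an obstruction for minimal cyclic algebras [GRSW]. Henneaux and Knaepen [HK] classify first-order Lagrangian interactions of free $p$-forms.

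An intrinsic origin of adjustments is listed as an open problem in [B+].

### Definitions

We work over $\mathbb R$. "Cdga" means commutative differential graded algebra, and $\Lambda Y$ is the free graded-commutative algebra on $Y$. A *Lie $n$-algebra* $L$ is a finite-dimensional $L_\infty$-algebra in degrees $1-n,\dots,0$. Equivalently, it is a cdga $\mathrm{CE}(L)=(\Lambda V,\partial)$ with $V$ finite-dimensional in degrees $1,\dots,n$. Put $\mathfrak g=H^0(L)$.

**Definition 1.** Let $V$ be finite-dimensional in degrees $1,\dots,n$. For $v\in V^k$ and $0\le p\le k$, let $v_p$ be a symbol, linear in $v$, of form degree $p$ and ghost number $k-p$. Thus $v_k$ is a gauge potential and the other $v_p$ are its ghosts. A *BRST system* is a differential $\gamma$ of bidegree $(0,1)$ on $\mathcal B=\Lambda(v_p,dv_p)$ which anticommutes with $d$ and satisfies
$$\gamma v_p=-dv_{p-1}+(\text{linear terms without }d)+(\text{nonlinear terms}),\qquad v_{-1}=0 .$$
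Isomorphisms, or *field redefinitions*, are bigraded algebra isomorphisms commuting with $d$ and $\gamma$.

The nonlinear terms are arbitrary polynomials in the forms and their exterior derivatives.

**Definition 2.** An *adjusted Lie $n$-algebra* is a cdga $(W=\Lambda V\otimes C,D)$, with $V$ as above and a distinguished subalgebra $C=\Lambda\hat V$ of curvatures, such that:

* (A1) the component $\sigma:V\to\hat V$ of the linear part of $D$ is bijective;
* (A2) $DC\subset C\oplus V^1\otimes C$.

Its underlying algebra $L$ is given by $\mathrm{CE}(L)=W/(C^+)$.

By (A1), $W=\Lambda(V\oplus DV)$ is the Weil algebra of $L$. Condition (A2) is the adjustment condition of [GST, Prop. 2.1].

Morphisms are cdga maps preserving $C$. *Weak equivalences* are those inducing quasi-isomorphisms of $L_\infty$-algebras, and *equivalence* is the relation they generate. "Over $\mathfrak g$" means that an identification $H^0(L)=\mathfrak g$ is fixed and respected.

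Fix a Levi decomposition $\mathfrak g=\mathfrak s\ltimes\mathfrak r$. Let $I=(S\mathfrak s^*)^{\mathfrak s}$ be the invariant polynomials, with $\mathfrak s^*$ in degree 2 and zero differential. Let $R=\mathrm{CE}(\mathfrak g,\mathfrak s)$ be the relative cochain algebra.

**Definition 3.** A *Green–Schwarz datum* $(M,\varphi)$ consists of:

* a cdga $M=I\otimes\Lambda U$ extending $I$, with $U$ finite-dimensional in degrees $3,\dots,n+1$ and $DU\subset I^+\otimes\Lambda U+\Lambda^{\ge2}U$;
* a cdga map $\varphi:M\to R$ with $\varphi(I^+)=0$.

Two data are *equivalent* if an $I$-algebra isomorphism $M\cong M'$ of cdgas carries $\varphi$ to a map homotopic to $\varphi'$ relative to $I$.

### Results

**Theorem A.** *BRST systems up to field redefinition correspond bijectively to adjusted Lie $n$-algebras up to isomorphism.*

**Theorem B.** *For every finite-dimensional $\mathfrak g$ and every $n$, equivalence classes of adjusted Lie $n$-algebras over $\mathfrak g$ correspond bijectively to equivalence classes of Green–Schwarz data. The algebra corresponding to $(M,\varphi)$ has the explicit minimal model $L(M,\varphi)$ of §5.4.*

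Call $L$ *adjustable* if it underlies an adjusted Lie $n$-algebra, and *stably adjustable* if it is quasi-isomorphic to an adjustable one.

**Theorem C.** *$L$ is stably adjustable if and only if its minimal model is some $L(M,\varphi)$. In particular:*

1. *A stably adjustable $L$ has a minimal model in which every bracket with values in negative degree vanishes unless at least three arguments lie in $\mathfrak g$.*
2. *A Lie 2-algebra is stably adjustable if and only if $\mathfrak g$ acts trivially on $H^{-1}(L)$.*
3. *The central extension of $\mathfrak g$ by a class in $H^k(\mathfrak g)$, $k\ge3$, is stably adjustable if and only if the class lies in $\mathrm{Prim}^k(\mathfrak s)\oplus H^k(\mathfrak g,\mathfrak s)$.*
4. *If $\mathfrak g$ is semisimple, $L$ is adjustable if and only if its minimal model is a central extension of $\mathfrak g$ by primitive cocycles.*
5. *If $\mathfrak g$ is solvable, $L$ is stably adjustable if and only if it is the homotopy fibre of a morphism from $\mathfrak g$ to a finite-dimensional $L_\infty$-algebra in degrees $\le-2$.*

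*Adjustability itself is not invariant under quasi-isomorphism.*

**Theorem D.** *Let $\mathfrak g$ be semisimple. Isomorphism classes of adjusted Lie $n$-algebras over $\mathfrak g$ correspond bijectively to isomorphism classes of pairs $(M,T)$. Here $M$ is an $I$-algebra as in Definition 3, and $T$ is a finite-dimensional graded $\mathfrak g$-module in degrees $2,\dots,n$. After a field redefinition, the fields are:*

* *a $\mathfrak g$-connection $A$;*
* *potentials $B_u$, $u\in U$, with gauge-invariant field strengths $H_u=dB_u+\cdots$, where $dH_u$ is the polynomial $Du$ evaluated on the $H$'s and on the characteristic forms of $A$;*
* *$T$-valued forms transforming as tensors, and pure-gauge Stückelberg fields.*

So in this setting a charged higher form is never a gauge field: it is matter or pure gauge. For $n=2$, the only two-form gauge fields have $H=dB+\mathrm{cs}(A)$ for some invariant bilinear form. The ansatz used for the self-dual string in [SS1] is therefore forced.

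**Theorem E.** *For every adjusted Lie $n$-algebra, unconstrained local connections and their finite higher gauge transformations form a Kan complex, which fibres over the Sullivan–Henriques integration $\int L$. Every principal $\tau_{\le n}\int L$-bundle admits a connection, and any two connections on it are concordant.*

The terms in Theorem E are defined in §7. For the string Lie 2-algebra, $\tau_{\le2}\int L$ is the string 2-group [He].

**Scope and sources.** We do not treat scalar-dependent or metric-dependent gauge transformations, superalgebras, open gauge algebras, or integrations of $L$ other than the canonical one. The proof of Theorem A uses Brandt's idea of eliminating contractible pairs [Br]. For the use of Sullivan algebras to encode Bianchi identities, see [SaS, AKL]. The main step in Theorem B is Lemma 5.2, which removes obstructions by adding finitely many matter fields.

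## 2. Algebraic preliminaries

A *free cdga* is a cdga $(\Lambda Y,D)$ with $Y$ in positive degrees and finite-dimensional in each degree. Its indecomposables $Q\cong Y$ carry the linear part $D_1$ of $D$. A map that is bijective on $Q$ is an isomorphism. A map is a *weak equivalence* if it is a quasi-isomorphism on $Q$. The algebra is *minimal* if $D_1=0$.

**Lemma 2.1.** *Let $S=\Lambda(Y\oplus E\oplus DE)$ be a free cdga, with $D$ injective on $E$, and let $J=(E,DE)$. There is a sub-cdga $K$ complementary to $J$, and $S=K\otimes\Lambda(E\oplus DE)$.*

*Suppose the generators have weights, $De$ has the same weight as $e$, and $D$ preserves the resulting decreasing filtration. Then the projection $\pi:S\to K$ along $J$ preserves the filtration.*

*Proof.* Let $i$ be the derivation with $i(De)=e$ and $i(E)=i(Y)=0$. Put $\theta=[D,i]$. This derivation commutes with $D$, is the identity on $E\oplus DE$, and has image in $J$. Hence it acts as $k$ on $J^k/J^{k+1}$.

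In each degree $J^k=0$ for large $k$. So $\theta$ is diagonalizable, $K=\ker\theta$ is a complement to $J$, and in each degree $\pi$ is a polynomial in $\theta$. The map $K\otimes\Lambda(E\oplus DE)\to S$ is bijective on $Q$. In the weighted case $i$ preserves the filtration, and hence so do $\theta$ and $\pi$. ∎

Taking $E$ complementary to $\ker D_1$ shows that every free cdga is a minimal one tensored with a contractible one. So weak equivalences are quasi-isomorphisms. The converse holds if $H^1Q=0$ on both sides, because quasi-isomorphisms of simply connected minimal Sullivan algebras are isomorphisms [FHT, §12].

A *Sullivan extension* $S\subset S\otimes\Lambda Y$ adjoins an ordered basis of generators, each with differential in the preceding subalgebra. For $Y$ in degrees $\ge2$, its cylinder is $S\otimes\Lambda(Y\oplus\bar Y\oplus D\bar Y)$, where $|\bar y|=|y|-1$. Let $i$ now be the derivation with $iy=\bar y$ that vanishes on $S,\bar Y,D\bar Y$, and put $\theta=[D,i]$. Then $e^\theta$ is a cdga automorphism, and
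$$e^\theta y=y+D\bar y+\sum_{j\ge1}\frac{(iD)^jy}{j!}.\tag{1}$$
The sum is finite, involves only earlier generators, and lies in the ideal generated by the earlier $\bar y'$ [FHT, §§14–15]. We use this standard construction in two ways.

**Homotopies.** Let $f$ be a cdga map out of $S\otimes\Lambda Y$, and let $b$ be a linear map of degree $-1$ from $Y$ to its target. Extend $f$ to the cylinder by $\bar y\mapsto b(y)$ and put $f_b=fe^\theta$. These are the maps homotopic to $f$ relative to $S$. If $b$ vanishes on the generators before $y$, then (1) gives
$$f_b=f\ \text{ on those generators},\qquad f_b(y)=f(y)+Db(y).\tag{2}$$

**Path algebras.** Take $S=\mathbb R$. Let $\widetilde{\Lambda Y}=\Lambda Y\otimes\Lambda\bar Y$ be the quotient of the cylinder by $(e^\theta Y)$. Setting (1) equal to zero determines $D\bar y$ recursively. We have
$$D_1\bar y=-y-\overline{D_1y},\qquad D\bar y\equiv-\overline{D_1y}\pmod{(Y)}.\tag{3}$$
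The first formula is immediate. For the second, give $\Lambda\bar Y$ the differential $\bar y\mapsto-\overline{D_1y}$. Let $r$ be the cdga map from the cylinder to $\Lambda\bar Y$ that kills $Y$ and fixes $\bar Y$. Then $r\theta$ vanishes on generators, so $re^\theta=r$. Thus $r$ factors through $\widetilde{\Lambda Y}/(Y)$.

An *acyclic closure* of a free cdga $N$ is a Sullivan extension $\bar N=N\otimes\Lambda\bar U$ with $\bar U$ in degrees $\ge2$, $D_1\bar U\subset QN$, and $Q\bar N$ acyclic. If $H^{\le2}QN=0$, one exists: apply the path construction to the minimal factor of $N$.

## 3. Flux algebras

A *flux algebra* over $\mathfrak g$ is a cdga $\mathcal A=\Lambda\mathfrak g^*\otimes C$, where $C=\Lambda\hat V$ and $\hat V$ is finite-dimensional in degrees $2,\dots,n+1$, such that
$$DC\subset C\oplus\mathfrak g^*\otimes C,\qquad \mathcal A/(C^+)=\mathrm{CE}(\mathfrak g),\qquad H^{\le2}Q\mathcal A=0 .$$
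Morphisms fix $\mathfrak g^*$ and preserve $C$. Write $\varepsilon:\mathcal A\to\mathrm{CE}(\mathfrak g)$ for the quotient map.

**Proposition 3.1.**

(a) *If $W$ is adjusted, then $\mathcal A(W)=\Lambda\mathfrak g^*\otimes C\subset W$ is a flux algebra. A morphism over $\mathfrak g$ is a weak equivalence if and only if its restriction to flux algebras is.*

(b) *Every flux algebra $\mathcal A$ equals $\mathcal A(W)$ for some $W$. This $W$ is unique up to isomorphism and is a Sullivan extension of $\mathcal A$. Every morphism of flux algebras extends to the adjusted algebras.*

(c) *Let $N\to\mathcal A(W)$ be a weak equivalence of free cdgas, and let $\bar N$ be an acyclic closure. Then $\mathrm{CE}(\mathfrak g)\otimes_N\bar N$ is the minimal model of $\mathrm{CE}(L)$.*

*Proof.* (a) We have $\mathfrak g^*=\ker(\partial_1:V^1\to V^2)$, and $\mathrm{CE}(\mathfrak g)$ is a sub-cdga of $\mathrm{CE}(L)$. Hence $D\mathfrak g^*\subset\Lambda^2\mathfrak g^*\oplus\hat V^2$.

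For $x\in C$, write $Dx=\sum t^jx_j+x'$ with $t^j\in V^1$ and $x_j,x'\in C$. The $V^2\otimes C$ component of $D^2x=0$ is $\sum\partial_1t^j\otimes x_j=0$. Therefore $\sum t^jx_j\in\mathfrak g^*\otimes C$, and $\mathcal A=\mathcal A(W)$ is a sub-cdga.

The remaining claims follow from the natural exact sequence
$$0\to Q\mathcal A\to QW\to V/\mathfrak g^*\to0,\tag{4}$$
since $QW$ is acyclic and $H(V/\mathfrak g^*)=H^{\ge2}(V)$.

(b) Choose an acyclic closure $\bar{\mathcal A}=\mathcal A\otimes\Lambda\bar U$ and a complement $E$ to $\ker D_1$ in $\hat V$. Let $E'$ be a copy of $E$ with degrees lowered by one. Put
$$W(\mathcal A)=\bar{\mathcal A}\otimes\Lambda(E'\oplus DE'),\qquad e''=e-De',\qquad V=\mathfrak g^*\oplus\bar U\oplus E'\oplus E''.$$
Then $\sigma e'=e$ and $\sigma e''=D_1e$. Since $Q\bar{\mathcal A}$ is acyclic, $\sigma$ maps $\mathfrak g^*\oplus\bar U$ isomorphically onto a complement of $\operatorname{im}D_1$ in $\ker D_1\subset\hat V$. So (A1) holds, and $W(\mathcal A)$ is adjusted with flux algebra $\mathcal A$.

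Every adjusted algebra $W'$ is acyclic, and $W(\mathcal A)$ is a Sullivan extension of $\mathcal A$. So any morphism $\mathcal A\to\mathcal A(W')$ extends to $W(\mathcal A)\to W'$, and the images of $E'$ can be chosen freely.

For uniqueness, suppose $\mathcal A(W')=\mathcal A$. Extend the identity with $e'\mapsto\sigma^{-1}e$. By (4), $\mathfrak g^*\oplus\bar U$ maps isomorphically onto the cohomology of $(V',\partial_1)$. Since $\sigma\partial_1=-D_1\sigma$, the space $E'$ maps onto a complement of the cocycles, and $E''$ maps onto the coboundaries. The extension is therefore bijective on $Q$, and it is the identity on $C$.

(c) Extend $N\to W$ to $\bar N\to W$. This induces a map $\mathrm{CE}(\mathfrak g)\otimes_N\bar N\to\mathrm{CE}(L)$. Its source $\Lambda(\mathfrak g^*\oplus\bar U)$ is minimal. The map is a weak equivalence by (4) and the five lemma. ∎

For $\xi\in\mathfrak g$, let $\iota_\xi$ be the contraction on $\Lambda\mathfrak g^*$, extended by zero on $C$. Let $\mathcal F^p$ be the ideal generated by $C^{\ge p}$. The differential preserves this filtration. In a basis $a^\mu$ of $\mathfrak g^*$,
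$$Dx=a^\mu\rho_\mu x+x'\qquad(x\in C,\ \rho_\mu x\in C,\ x'\in C).$$
The differential on $\operatorname{gr}\mathcal A$ squares to zero. So $\rho$ is a representation of $\mathfrak g$ on $C$, and
$$\mathcal F^p/\mathcal F^{p+1}=\mathrm{CE}(\mathfrak g;C^p).\tag{5}$$
Checking on generators shows that $[D,\iota_\xi]$ is the tensor product action on $\Lambda\mathfrak g^*\otimes C$. In particular, $D_1$ is equivariant on $QC$.

## 4. Proof of Theorem A

A *bigraded cdga* is a commutative algebra $\mathcal D=\bigoplus_{p,q\ge0}\mathcal D^{p,q}$ with anticommuting differentials $d,\gamma$ of bidegrees $(1,0)$ and $(0,1)$. Put $D=d+\gamma$ and $\mathcal F^p=\mathcal D^{\ge p,*}$.

Call a cdga map $\alpha:W\to\mathcal D$ *admissible* if $\alpha(C)\subset\mathcal D^{*,0}$. This is the "Russian formula". Equivalently, $\alpha$ is filtered, where $\mathcal F^pW$ is the ideal generated by $C^{\ge p}$.

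**From $W$ to a BRST system.** This direction is known [SS2, GST]. We recall it in order to record a universal property.

Start with the free algebra on $v_p,dv_p,\gamma v_p,d\gamma v_p$, and define $\alpha(v)=\sum_pv_p$. For $x=\sigma v$ with $v\in V^k$, let $x^{(q)}$ be the part of $\alpha(x)$ of ghost number $q$. For $q\ge1$ and $p=k+1-q$,
$$x^{(q)}=\gamma v_p+dv_{p-1}-(\partial_1v)_p+\text{decomposables}.$$
So the elements $x^{(q)},dx^{(q)}$ with $q\ge1$ can replace $\gamma v_p,d\gamma v_p$ as free generators.

The ideal they generate is $\gamma$-stable. Indeed, $\gamma x^{(q)}+dx^{(q+1)}$ is the part of $\alpha(Dx)$ of ghost number $q+1\ge2$. This lies in the ideal by (A2), because $\alpha(V^1)$ has ghost number at most one.

The quotient is a BRST system $\mathcal B_W$. By construction, $\alpha:W\to\mathcal B_W$ is the universal admissible map. In particular, $\mathcal B_W$ is functorial in $W$.

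**Surjectivity.** Let $\mathcal B$ be a BRST system. Let $E$ be spanned by the $v_p$ with $p\ge1$, and let $Y$ be spanned by the $v_0$ and the $dv_{|v|}$.

By Definition 1, $Y\oplus E\oplus\gamma E$ is a bigraded space of free generators. Hence $Y\oplus E\oplus DE$ also generates freely. In these generators, $\mathcal F$ is the weight filtration in which $Y$ and $E$ are weighted by form degree and $De$ has the weight of $e$.

Apply Lemma 2.1. The sub-cdga $K\cong\mathcal B/J$ is freely generated by
$$\tilde v=\pi(v_0),\qquad \hat v=\pi(dv_{|v|}).$$
Its filtration gives $\tilde v$ weight zero and gives $\hat v$ weight equal to its degree. In particular, $\hat v$ has ghost number zero.

Let $C$ be generated by the $\hat v$. The element $D\hat v$ has degree $|\hat v|+1$ and weight at least $|\hat v|$. So each of its monomials has total degree at most one in the $\tilde v$. This is (A2).

Modulo decomposables, Definition 1 gives
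$$Dv_0=dv_{|v|}-\sum_{p\ge1}Dv_p+(\text{linear terms without }d).$$
Reducing modulo $J$ gives (A1). Applying $i$ gives $\theta v_0=-\sum_{p\ge1}v_p$ in $Q\mathcal B$, so $\tilde v=\sum_pv_p$ in $Q\mathcal B$.

Thus $K$ is adjusted and its inclusion is admissible. The induced map $\mathcal B_K\to\mathcal B$ is bijective on $Q$, so it is an isomorphism.

**Injectivity.** The composite $W\to\mathcal B_W\to\mathcal B_W/J$ preserves $C$. On indecomposables it sends $v\mapsto v_0$ and $\sigma v\mapsto dv_{|v|}$. So it is an isomorphism of adjusted algebras, and $\alpha$ has a filtered retraction.

On $\operatorname{gr}Q$ this retraction has the acyclic kernel $E\oplus\gamma E$. Hence both it and $\alpha$ are quasi-isomorphisms on $\operatorname{gr}Q$.

An isomorphism $\mathcal B_W\cong\mathcal B_{W'}$ therefore gives a filtered map $W\to W'$ that is an isomorphism on
$$H(\operatorname{gr}QW)=H(V,\partial_1)\oplus\hat V .$$
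This map is bijective on $\mathfrak g^*$ and on $C$. So the flux algebras are isomorphic, and $W\cong W'$ by Proposition 3.1(b). ∎

## 5. Proof of Theorem B

By Proposition 3.1, it suffices to classify flux algebras up to weak equivalence.

### 5.1. The invariant

Let $\mathcal A_{\rm b}\subset\mathcal A$ be the sub-cdga of *basic* elements, those killed by $\iota_\xi$ and $[D,\iota_\xi]$ for all $\xi\in\mathfrak s$. As a graded space,
$$\mathcal A_{\rm b}=\bigoplus_p\mathrm{CE}(\mathfrak g,\mathfrak s;C^p).$$

The projection $\mathfrak g\to\mathfrak s$ gives an inclusion $\mathfrak s^*\subset\mathcal A^1$, which is an $\mathfrak s$-connection. It defines a map from the ordinary Weil algebra $\mathrm W(\mathfrak s)$ to $\mathcal A$. We obtain natural cdga maps
$$I\longrightarrow\mathcal A_{\rm b}\xrightarrow{\ \varepsilon\ }R .$$
The second is surjective, and the composite kills $I^+$.

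The Cartan spectral sequence of an $\mathfrak s$-differential algebra with connection [GHV] has
$$E_2=H(\mathcal A_{\rm b})\otimes H(\mathfrak s)\ \Longrightarrow\ H(\mathcal A).$$
Here we use that $\mathfrak s$ is semisimple and that $\mathcal A$ is finite-dimensional in each degree. There are two consequences.

* Since $H^i(\mathfrak s)=H^i(\mathcal A)=0$ for $i=1,2$, also $H^i(\mathcal A_{\rm b})=0$ for $i=1,2$.
* By Zeeman's comparison theorem, a map of such algebras is a quasi-isomorphism if and only if it is one on basic elements. By §2, this holds if and only if it is a weak equivalence.

Take a minimal relative Sullivan model
$$\chi:M=I\otimes\Lambda U\xrightarrow{\ \simeq\ }\mathcal A_{\rm b}.$$
It exists and is unique up to $I$-isomorphism and homotopy relative to $I$ [FHT, Thm. 14.12]. The space $U$ has finite type. It lies in degrees $\ge3$, because $H^1(\mathcal A_{\rm b})=H^2(\mathcal A_{\rm b})=0$ and $I^+$ starts in degree 4.

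Put
$$N=\mathrm W(\mathfrak s)\otimes_IM=\mathrm W(\mathfrak s)\otimes\Lambda U .$$
Then $N_{\rm b}=M$, so $N\to\mathcal A$ is a weak equivalence. Since $DU$ is decomposable in $N$, we get $U=H(QN)\cong H(Q\mathcal A)$. Hence $U$ is finite-dimensional and lies in degrees $\le n+1$.

Thus $(M,\varepsilon\chi)$ is a Green–Schwarz datum. Its class depends only on the equivalence class of $\mathcal A$.

### 5.2. Removing obstructions by adding matter

We use the following theorem.

> **Hochschild's effaceability theorem** ([Ho]; see also [Ca]). Let $\mathfrak g$ be a finite-dimensional Lie algebra in characteristic zero, $P$ a finite-dimensional $\mathfrak g$-module, and $q\ge1$. A class in $H^q(\mathfrak g;P)$ whose restriction to a Levi factor vanishes becomes zero in $H^q(\mathfrak g;P')$ for some finite-dimensional module $P'\supset P$.

**Lemma 5.1.** *Every cocycle in $\mathrm{CE}^q(\mathfrak g,\mathfrak s;P)$ with $q\ge1$ is a coboundary in $\mathrm{CE}(\mathfrak g,\mathfrak s;P')$ for some finite-dimensional $P'\supset P$.*

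*Proof.* The cocycle vanishes on $\mathfrak s$, so it has a primitive in some $\mathrm{CE}(\mathfrak g;P')$. Restrict the primitive to $\mathfrak r$ and project onto the $\mathfrak s$-invariants. Then use the isomorphism of complexes $\mathrm{CE}(\mathfrak g,\mathfrak s;P')\cong\mathrm{CE}(\mathfrak r;P')^{\mathfrak s}$. ∎

Let $2\le p\le n$, and let $P'\supset C^p$ be a finite-dimensional $\mathfrak g$-module. Choose a vector space complement $T$ of $C^p$ in $P'$, placed in degree $p$. Define the *matter extension*
$$\mathcal A'=\mathcal A\otimes\Lambda(T\oplus DT),\qquad \psi\tau=D\tau-a^\mu\rho_\mu\tau,\qquad C'=C\otimes\Lambda(T\oplus\psi T).$$
In $D\psi\tau=-D(a^\mu\rho_\mu\tau)$, the terms quadratic in $\mathfrak g^*$ cancel because $P'$ is a module. So $\mathcal A'$ is a flux algebra, $P'$ is a submodule of $C'^p$, and $\mathcal A\to\mathcal A'$ is a weak equivalence.

The pushout of a matter extension along a morphism of flux algebras is again a matter extension, defined by the pushout module.

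**Lemma 5.2.** *Let $k\le n+1$. Let $x\in\mathcal A_{\rm b}$ have degree at least $k$, with $\varepsilon x=0$ and $Dx\in\mathcal F^k$. After finitely many matter extensions, there is a basic $w$ with $\varepsilon w=0$ and $x-Dw\in\mathcal F^k$.*

*Proof.* We have $x\in\ker\varepsilon=\mathcal F^2$. Suppose $x\in\mathcal F^p$ with $2\le p<k$. By (5), its leading term is a cocycle in $\mathrm{CE}(\mathfrak g,\mathfrak s;C^p)$ of cochain degree $|x|-p\ge1$.

By Lemma 5.1, after a matter extension this term is the coboundary of some $w_p\in\mathrm{CE}(\mathfrak g,\mathfrak s;C'^p)$. Then $x-Dw_p$ lies in $\mathcal F^{p+1}$ and satisfies the same hypotheses as $x$. Iterate. ∎

### 5.3. The invariant is bijective

**Every datum occurs.** Given $(M,\varphi)$, order a homogeneous basis of $U$ by degree. We construct a flux algebra $\mathcal A(M,\varphi)$ and an $I$-algebra map $\chi:M\to\mathcal A(M,\varphi)_{\rm b}$ with $\varepsilon\chi=\varphi$. Start with the flux algebra $\mathrm W(\mathfrak g)$.

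Suppose $\chi$ is defined on the generators before $u$, and let $k=|u|$. Regard $\varphi(u)\in R$ as a basic element of the flux algebra constructed so far. Then
$$x=\chi(Du)-D\varphi(u)$$
is basic and closed, has degree $k+1$, and satisfies $\varepsilon x=0$. By Lemma 5.2, after matter extensions there is a basic $w\in\ker\varepsilon$ with
$$x-Dw\in C^{k+1}\oplus\mathfrak g^*\otimes C^k .$$
Adjoin to $C$ a generator $h$ of degree $k$, and set
$$Dh=x-Dw,\qquad \chi(u)=h+w+\varphi(u).\tag{6}$$
The result is a flux algebra. The generator $h$ is basic, since $\iota_\xi h=\iota_\xi Dh=0$ for $\xi\in\mathfrak s$. Also $D\chi(u)=\chi(Du)$ and $\varepsilon\chi(u)=\varphi(u)$. This completes the inductive step.

The initial map $\mathrm W(\mathfrak s)\to\mathrm W(\mathfrak g)$ is a weak equivalence. Matter extensions preserve this property. By the five lemma on $Q$, so does adjoining $u$ to the source and $h$ to the target. Hence $N\to\mathcal A(M,\varphi)$ is a weak equivalence. So $\chi$ is a quasi-isomorphism, and the invariant of $\mathcal A(M,\varphi)$ is $(M,\varphi)$.

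**The datum determines the equivalence class.** Let $\mathcal A'$ have invariant $(M,\varphi)$. There is a quasi-isomorphism $\chi':M\to\mathcal A'_{\rm b}$ of $I$-algebras with $(\varepsilon\chi')_b=\varphi$ for some $b:U\to R$. Lift $b$ through the surjection $\varepsilon$ and deform $\chi'$ by the lift. We may then assume $\varepsilon\chi'=\varphi$.

We construct a morphism $j:\mathcal A(M,\varphi)\to\mathcal A'$ with $j\chi=\chi'$, following the stages above. Along the way we allow matter extensions of $\mathcal A'$, and homotopies of $\chi'$ that preserve $\varepsilon\chi'$.

On $\mathrm W(\mathfrak g)$ the map $j$ is canonical. Extend it over each matter extension by pushing out. For the generator $h$ in (6), put
$$y=\chi'(u)-j\bigl(w+\varphi(u)\bigr).$$
This element is basic of degree $k$, with $\varepsilon y=0$ and $Dy=j(Dh)\in\mathcal F^k$. By Lemma 5.2, after matter extensions of $\mathcal A'$ there is a basic $w'\in\ker\varepsilon$ with $y-Dw'\in C'^k$. Define $j(h)=y-Dw'$.

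Now $j\chi(u)=\chi'(u)-Dw'$. Replace $\chi'$ by $\chi'_b$, where $b(u)=-w'$ and $b$ vanishes on the other basis elements. By (2), $j\chi=\chi'$ on all generators up to and including $u$. Since $\varepsilon b=0$, we still have $\varepsilon\chi'=\varphi$.

At the end $\chi$ and $\chi'$ are both quasi-isomorphisms, so $j$ is a weak equivalence. Thus the original $\mathcal A'$ is equivalent to $\mathcal A(M,\varphi)$.

### 5.4. The underlying Lie $n$-algebra

By Chevalley's theorem, $I=\Lambda Z$ for a space $Z$ of even generators. Choose, linearly in $z\in Z$, invariant elements $\mathrm{cs}_z\in\mathrm W(\mathfrak s)$ with $D\,\mathrm{cs}_z=z$. Let $\omega_z\in\mathrm{CE}(\mathfrak s)\subset\mathrm{CE}(\mathfrak g)$ be their images. By the transgression theorem, $z\mapsto\omega_z$ identifies $Z$ with the primitive cocycles $\mathrm{Prim}(\mathfrak s)$ [GHV].

Form the path algebra $\widetilde M$ of $M=\Lambda(Z\oplus U)$, listing the generators of $Z$ first. In it $D\bar z=-z$. Substituting $\bar z\mapsto-\mathrm{cs}_z$ gives
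$$\bar N=\mathrm W(\mathfrak s)\otimes_{I\otimes\Lambda\bar Z}\widetilde M=N\otimes\Lambda\bar U .$$
Each $\mathrm{cs}_z$ is decomposable, so (3) gives $D_1\bar u=-u$. Thus $\bar N$ is an acyclic closure of $N$.

Define
$$\mathrm{CE}\bigl(L(M,\varphi)\bigr)=\mathrm{CE}(\mathfrak g)\otimes_N\bar N=\Lambda\mathfrak g^*\otimes\Lambda\bar U .$$
Explicitly, $\partial\bar u$ is obtained from $D\bar u\in\widetilde M$ by substituting $m\mapsto\varphi(m)$ for $m\in M$ and $\bar z\mapsto-\omega_z$. By Proposition 3.1(c), this is the minimal model of the algebra corresponding to $(M,\varphi)$. ∎

## 6. Proofs of Theorems C and D

### Theorem C

The first assertion follows from Theorem B.

Let $D_1:U\to Z$ be the linear part of the differential of $M$. By (3),
$$\partial\bar u\equiv\omega_{D_1u}\pmod{(\varphi(U))}.\tag{7}$$

Suppose $DU\subset I$. Then we may instead use the acyclic closure $D\bar u=-u+\sum p_j\,\mathrm{cs}_{z_j}$, where $Du=\sum p_jz_j$ with $p_j\in I$ and $z_j\in Z$. It gives
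$$\partial\bar u=\omega_{D_1u}-\varphi(u).\tag{8}$$
Here $D_1u\in Z$ and the cocycle $\varphi(u)\in R$ can be prescribed arbitrarily. If $U$ is concentrated in one degree, then $DU\subset I$ holds for degree reasons.

1. All $\omega_z$ and $\varphi(u)$ lie in $\Lambda^{\ge3}\mathfrak g^*$. Apply (7).

2. Necessity follows from item 1. If the action is trivial, the minimal model is a central extension by 3-cocycles. By Hochschild–Serre [HS], $H(\mathfrak g)=H(\mathfrak s)\otimes H(\mathfrak g,\mathfrak s)$. Hence $H^3(\mathfrak g)=\mathrm{Prim}^3(\mathfrak s)\oplus H^3(\mathfrak g,\mathfrak s)$, and (8) realizes every such extension.

3. Here $U$ is one-dimensional, so (8) describes all possibilities. An isomorphism over $\mathfrak g$ between two such extensions sends $\bar u$ to a nonzero multiple of $\bar u$ plus a cochain of $\mathfrak g$. So it only rescales the class.

4. Here $R=\mathbb R$ and $\varphi(U)=0$, so (7) gives necessity. Conversely, take $D:U\to Z$ linear. Then $N$ is a flux algebra, and $\bar N$ adjusts the given minimal model. Every other model is isomorphic to its sum with an acyclic abelian algebra, and such an algebra is adjusted by its standard Weil algebra.

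5. Here $I=\mathbb R$ and $R=\mathrm{CE}(\mathfrak g)$. A datum is a morphism from $\mathfrak g$ to a minimal $L_\infty$-algebra in degrees $-n,\dots,-2$. The algebra $L(M,\varphi)$ is the pullback of its path fibration.

For the last assertion, take $\mathfrak g=\mathbb R^3$ abelian and the minimal Lie 2-algebra with $\partial b=a_1a_2a_3$. It is stably adjustable by item 2. An adjustment of this model itself would have
$$Da_i=F_i,\qquad Db=a_1a_2a_3+h+\kappa^{ij}a_iF_j .$$
Then $Dh=-D(a_1a_2a_3)-\kappa^{ij}F_iF_j$, which violates (A2). ∎

**Examples.** In the last case two matter 2-forms suffice. Put
$$D\tau_1=\psi_1+a_2F_3-a_3F_2,\qquad D\tau_2=\psi_2+a_3F_1,\qquad D\psi_1=0,\qquad D\psi_2=-F_1F_3,$$
$$Dh=a_1\psi_1+a_2\psi_2-F_1\tau_1-F_2\tau_2 .$$
This is a flux algebra in which $a_1a_2a_3+a_1\tau_1+a_2\tau_2+h$ is closed. By Proposition 3.1(c), it adjusts a quasi-isomorphic Lie 2-algebra. The class $a_1a_2a_3$ is not a transgression and $h$ is not gauge invariant, so this lies outside the setting of [LW].

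By item 3, the extension of $\mathfrak u(2)$ by its volume cocycle is a Lie 3-algebra with no adjustable finite-dimensional model. By Theorem A, no BRST system has it as gauge algebra.

### Theorem D

Now $\mathfrak g=\mathfrak s$, so basic elements lie in $C$. The algebra $N=\mathrm W(\mathfrak g)\otimes\Lambda U$ is a flux algebra. Its curvature subalgebra $C_N$ is generated by $U$ and the curvatures of $\mathrm W(\mathfrak g)$.

The weak equivalence $N\to\mathcal A$ of §5.1 is a morphism of flux algebras. The differential of $QC_N$ vanishes, so $QC_N$ maps isomorphically onto $H(QC)$.

By complete reducibility, choose a graded $\mathfrak g$-submodule $T\subset C^+$ mapping isomorphically onto a complement of $\ker D_1$ in $QC$. It lies in degrees $2,\dots,n$. We obtain a morphism from a matter extension,
$$N\otimes\Lambda(T\oplus DT)\longrightarrow\mathcal A .$$
It sends $\psi\tau$ to an element of $C$ with linear part $D_1\tau$. So it is bijective on $QC$, and hence is an isomorphism of flux algebras. By Proposition 3.1(b),
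$$W\cong\bar N\otimes\Lambda(T\oplus DT)\otimes\Lambda(T'\oplus DT').\tag{9}$$

The pair $(M,T)$ is determined by $W$: $M$ is the minimal model of $I\to\mathcal A_{\rm b}$, and $T\cong QC/\ker D_1$. Conversely, (9) defines an adjusted algebra for every pair.

By §4, the isomorphism (9) is a field redefinition. The fields $A$, $B_u$ and $H_u$ are the ghost-number-zero parts of the images of $\mathfrak g^*$, $-\bar u$ and $u$. We read off their properties from the differential.

* Since $Du\in M\subset C$, we have $\gamma H_u=0$ and the stated Bianchi identity.
* Since $D\tau=a^\mu\rho_\mu\tau+\psi\tau$, we have $\gamma\tau=a_0^\mu\rho_\mu\tau$. So $\tau$ is a tensor.
* Since $D\tau'=\tau-\tau''$, the field $\tau'$ is shifted by the independent ghost of $\tau''$. So it is pure gauge. ∎

## 7. Proof of Theorem E

For a manifold $\Sigma$, bigrade $\Omega(\Sigma\times\Delta^k)$ by form degree along $\Sigma$ and along $\Delta^k$. Following [FSS], define simplicial sets
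$$\mathrm{Conn}(\Sigma)_k=\{\text{admissible maps }W\to\Omega(\Sigma\times\Delta^k)\},$$
$$\mathrm{Bun}(\Sigma)_k=\{\text{cdga maps }\mathrm{CE}(L)\to\Omega^{0,*}(\Sigma\times\Delta^k)\}.$$
The presheaf $\mathrm{Bun}$ is $\int L$. The vertices of $\mathrm{Conn}(\Sigma)$ are arbitrary $L$-valued potentials. Its higher simplices are the finite gauge transformations and higher gauge transformations.

A *principal $\tau_{\le n}\int L$-bundle* is a Čech cocycle with values in the $(n+1)$-coskeleton of $\mathrm{Bun}$. It consists of an ordered open cover $(O_i)$ and a face-compatible family
$$\beta_{i_0\dots i_k}\in\mathrm{Bun}(O_{i_0\dots i_k})_k,\qquad i_0<\dots<i_k,\quad k\le n+1 .$$
A *connection* is a face-compatible lift to $\mathrm{Conn}$. Two connections are *concordant* if they are the restrictions at $0$ and $1$ of a connection on the pulled-back bundle over $\Sigma\times\mathbb R$.

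**Lemma 7.1.** *Let $\mathcal D$ be a bigraded cdga and $\mathcal K$ a bigraded ideal stable under $d$ and $\gamma$. Let $\beta:\mathrm{CE}(L)\to\mathcal D^{0,*}$ be a cdga map. Let $\alpha_0:W\to\mathcal D/\mathcal K$ be admissible and induce $\beta$ modulo $\mathcal K$.*

*Suppose that for every $p\ge1$ and every finite-dimensional $\mathfrak g$-module $P$, the complex*
$$\operatorname{Hom}(P,\mathcal K^{p,*}),\qquad(\nabla f)(x)=\gamma f(x)-\beta(a^\mu)f(\rho_\mu x),$$
*is exact in degrees $1,\dots,n$. Then some admissible $\alpha:W\to\mathcal D$ lifts $\alpha_0$ and induces $\beta$.*

*Proof.* A cdga map out of $W$ is an arbitrary choice of images for $V$. So we can choose a cdga map $\alpha$ lifting $\alpha_0$ and $\beta$. It satisfies
$$\alpha(\hat V^m)\subset\mathcal F^{\min(m,p)}\quad\text{for all }m\tag{$*_p$}$$
with $p=1$. Condition $(*_{n+1})$ is admissibility. We show how to pass from $(*_p)$ to $(*_{p+1})$.

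Let $m>p$. By $(*_p)$, $\alpha$ maps $C^m$ into $\mathcal F^p$, and maps its decomposable elements into $\mathcal F^{p+1}$. The component of form degree $p$ therefore defines a map
$$o:(QC)^m\to\mathcal K^{p,m-p}.$$
Its values lie in $\mathcal K$ because $\alpha_0$ is admissible. The part of $D\alpha=\alpha D$ of form degree $p$ says that $\nabla o=o\circ D_1$.

By descending induction on $m>p$, choose $\lambda:(QC)^m\to\mathcal K^{p,m-p-1}$ with
$$\nabla\lambda=o-\lambda\circ D_1 .$$
This is possible because the right side has ghost number $m-p\in[1,n]$ and is closed:
$$\nabla(o-\lambda D_1)=oD_1-(o-\lambda D_1)D_1=0 .$$

Regard $\beta$ as a map on $W$ that kills $C^+$. Extend $\lambda$ to a $\beta$-derivation $W\to\mathcal K^{p,*}$ of degree $-1$ vanishing on $V$ and on $\hat V^{\le p}$. Then $\eta=\gamma\lambda+\lambda D$ is a $\beta$-derivation of degree zero. It satisfies $\gamma\eta=\eta D$, and it equals $o$ on $\hat V^{>p}$.

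Since $2p\ge p+1$, the map $\alpha-\eta$ is a cdga map modulo $\mathcal F^{p+1}$. Let $\alpha'$ be the cdga map that agrees with $\alpha-\eta$ on $V$. Then $\alpha'\equiv\alpha-\eta$ modulo $\mathcal F^{p+1}$ on all of $W$. So $\alpha'$ satisfies $(*_{p+1})$, and it still lifts $\alpha_0$ and $\beta$. ∎

**The Kan property.** Let $G$ be the simply connected group of $\mathfrak g$. Take $\mathcal D=\Omega(\Sigma\times\Delta^k)$, and let $\mathcal K$ consist of the forms restricting to zero on each face of a given horn. Simplicial vector spaces are Kan, so $\mathcal D/\mathcal K$ is the algebra of compatible forms on the horn.

The connection $\beta|_{\mathfrak g^*}$ is flat along $\Delta^k$. It is trivialized by a smooth map $\Sigma\times\Delta^k\to G$, which turns $\nabla$ into $\gamma$. The Poincaré homotopy centred at the vertex of the horn then contracts $\mathcal K^{p,*}$. By Lemma 7.1, $\mathrm{Conn}(\Sigma)\to\mathrm{Bun}(\Sigma)$ is a Kan fibration.

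The base is Kan, as in [He]. For $L=\mathfrak g$ it is the quotient of the simplicial group $C^\infty(\Sigma\times\Delta^\bullet,G)$ by the subgroup $C^\infty(\Sigma,G)$. In general, $\mathrm{CE}(L)$ is a Sullivan extension of $\mathrm{CE}(\mathfrak g)$ by Proposition 3.1(b). Horn fillers extend over its generators because $\mathcal K^{0,*}$ is acyclic. Hence $\mathrm{Conn}(\Sigma)$ is Kan.

**Existence of connections.** Let $\mathcal D=\mathcal K$ be the algebra of face-compatible families of forms on $O_{i_0\dots i_k}\times\Delta^k$, for $k\le n+1$. A bundle is a map $\beta:\mathrm{CE}(L)\to\mathcal D^{0,*}$, and a connection is an admissible lift.

Parallel transport along edges defines a $G$-cocycle. For each module $P$, let $\mathbf P$ be the associated vector bundle with fibre $P^*$. Parallel transport inside the simplices identifies $(\operatorname{Hom}(P,\mathcal D^{p,*}),\nabla)$ with the complex of compatible forms on the simplices with values in $\Omega^p(-;\mathbf P)$.

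Filter this complex by the dimension of the simplex. Forms on $\Delta^k$ restricting to zero on the boundary have cohomology only in degree $k$, where it is given by integration. As in Dupont's simplicial de Rham theorem [Du], the complex is therefore quasi-isomorphic to the Čech complex of $\Omega^p(-;\mathbf P)$ in degrees $\le n+1$. By a partition of unity, this is exact in degrees $1,\dots,n$. Lemma 7.1 gives a connection.

**Concordance.** Apply the same argument over $\Sigma\times\mathbb R$, with $\mathcal K$ the families whose pullbacks to $\Sigma\times\{0,1\}$ vanish. The two given connections define $\alpha_0$. The coefficient sheaves are still modules over the smooth functions, so the Čech complexes are again exact in degrees $1,\dots,n$. ∎

**Characteristic classes.** Suppose $c\in C$ and $Dc\in C$. For any connection $\alpha$, the element $\alpha(c)$ has ghost number zero and is $\gamma$-closed, so it is a global form on $\Sigma$. For semisimple $\mathfrak g$, every bundle therefore has a Chern–Weil map $H(M)\to H_{\rm dR}(\Sigma)$. By concordance, it does not depend on the connection.
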